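\documentclass[a4paper, reqno, 11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\trss}{\operatorname{tr}^{\mathrm{ss}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cG}{\mathcal{G}}
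\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_p}
\newcommand{\Ql}{\overline{\mathbb{Q}}_{\ell}}

\begin{document}
\title[Semisimple zeta-functions via complex multiplication]{The semisimple zeta-function of some simple Shimura varieties via complex multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Scholze's formula for the semisimple local factors of the simple unitary Shimura varieties of signature $(1,n-1)$, at split primes and arbitrary level. It compares the fixed points of Frobenius with the CM fixed points of a Hecke correspondence in characteristic zero. Nearby cycles, Kottwitz' point count and base change are not used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

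This paper gives a simpler proof of Theorem D of \cite{Scholze}, which expresses the semisimple local factors of certain unitary Shimura varieties through automorphic $L$-factors. We deduce it from three statements.

The first says that the special fibre of a regular model already determines the semisimple trace. Let $\Phi$ be a geometric Frobenius at $p$. If $V$ is an $\ell$-adic representation of $\mathrm{Gal}(\overline{\Q}_p/\Q_p)$, filtered so that the inertia group $I$ has finite image on $\mathrm{gr}\,V$, then $\trss(\Phi^j|V)$ means $\tr(\Phi^j|(\mathrm{gr}\,V)^I)$.

\begin{thmA} Let $X$ be a regular, flat, projective $\Z_p$-scheme of pure dimension $n$, with an action of a finite group $\Sigma$. For $j\in\Z$ put $N_j=\tr(\Phi^j|H^{\ast}(X_{\Fbar})^{\Sigma})$. Then
\[
(1-p^j)\trss(\Phi^j|H^{\ast}(X_{\overline{\Q}_p})^{\Sigma})=N_j-p^{nj}N_{-j}\ .
\]
\end{thmA}

The second is local. Fix an open subgroup $K_p\subset\GL_n(\Z_p)$. For $1\leq d\leq n$, let $S_d$ be the finite set of $K_p$-orbits of surjections $\Z_p^n\to\Z_p^{n-d}$. Let $h_d$ be the permutation character of $\GL_{n-d}(\Z_p)$ on $S_d$, extended by zero to $\GL_{n-d}(\Q_p)$. For a regular semisimple $\gamma\in\GL_n(\Q_p)$, write $\Q_p[\gamma]=\prod_w E_w$, where $E_w$ is a field of degree $d_w$ and residue degree $\deg w$. Let $\gamma_w\in E_w$ be the $w$-component of $\gamma$, and let $\gamma^w\in\GL_{n-d_w}(\Q_p)$ consist of the other components.

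\begin{thmB} For every $j\geq 1$ there is an $F_j\in C_c^{\infty}(\GL_n(\Q_p))$ with the following properties.
\begin{enumerate}
\item[(i)] For regular semisimple $\gamma$,
\[
O_{\gamma}(F_j)=\sum_{w:\ v(N_{E_w/\Q_p}\gamma_w)=j}(\deg w)\,O_{\gamma^w}(h_{d_w})\ .
\]
\item[(ii)] If $\pi=\delta_1\times\cdots\times\delta_t$ with all $\delta_i$ essentially square-integrable, then
\[
\tr(F_j|\pi)=\dim\pi^{K_p}\sum_{\substack{i:\ \delta_i=\chi_i\St_{n_i}\\ \chi_i\ \mathrm{unramified}}}p^{j(n-n_i)/2}\chi_i(p)^j\ .
\]
\end{enumerate}
\end{thmB}

For the third we take the Shimura data of \cite{Scholze}. Thus $k$ is an imaginary quadratic field, $D$ is a central division algebra of dimension $n^2$ over $k$ with an involution $\ast$ of the second kind, and $\bG$ is the $\Q$-group of those $g\in D^{\times}$ with $g^{\ast}g\in\mathbb{G}_m$. We are given a $\ast$-homomorphism $h:\CC\to D_{\mathbb{R}}$ such that $x\mapsto h(i)^{-1}x^{\ast}h(i)$ is positive, and $\bG_{\mathbb{R}}\cong\mathbf{GU}(1,n-1)$. Let $\Sh_K$ be the Shimura variety of $(\bG,h^{-1},K)$ over $k$. Suppose that $p=\fp\overline{\fp}$ splits in $k$ and that $D$ splits at $\fp$, so that $\bG(\Q_p)=\GL_n(\Q_p)\times\Q_p^{\times}$. For $K=K_p\times\Z_p^{\times}\times K^p$, Drinfeld level structures give a model $\cX_{K^p}$ of $\Sh_K$ over $\cO_{k_{\fp}}=\Z_p$. Put
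\[
H^{\ast}=\varinjlim_K H^{\ast}(\Sh_K\otimes_k\overline{k})\ ,\qquad H_s^{\ast}=\varinjlim_{K^p}H^{\ast}(\cX_{K^p}\otimes\Fbar)\ ,
\]
the first limit being over all levels. Define $f_j\in C_c^{\infty}(\bG(\Q_p))$ by $f_j(g,x)=F_j(g^{-1})$ if $v(x)=-j$, and by zero otherwise.

\begin{thmC} For all $j\geq 1$ and all compact open subgroups $K^p\subset\bG(\A_f^p)$,
\[
n\tr(\Phi^j\times e_{K^p}|H_s^{\ast})=\tr(f_j\times e_{K^p}|H^{\ast})\ .
\]
\end{thmC}

The reason for the factor $n$ is the main point of the paper. A regular fixed point of a Hecke correspondence is an abelian variety with multiplication by a field $E$ of degree $n$ over $k$. Because the signature is $(1,n-1)$, its CM type is given by a single $k$-embedding of $E$ into $\CC$. The group $\mathrm{Aut}(\CC/k)$ permutes these $n$ embeddings transitively, so they all contribute equally. On the other hand, the isogeny classes with a given embedding reduce bijectively to those in characteristic $p$ whose formal group sits at the corresponding place of $E$.

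Now let $r$ be the representation of ${}^L\bG_{k_{\fp}}$ and $f_{\infty}$ the signed pseudo-coefficient defined in \cite{KottwitzLambda}, for trivial coefficients. Put $a(\pi_f)=\sum_{\pi_{\infty}}m(\pi_f\otimes\pi_{\infty})\tr(f_{\infty}|\pi_{\infty})$, where $m$ is the automorphic multiplicity.

\begin{thmD} For every small compact open subgroup
\[
K=K_p\times\Z_p^{\times}\times K^p\subset\GL_n(\Q_p)\times\Q_p^{\times}\times\bG(\A_f^p)
\]
one has
\[
\zeta_{\fp}^{\mathrm{ss}}(\Sh_K,s)=\prod_{\pi_f}L^{\mathrm{ss}}(s-\tfrac{n-1}{2},\pi_p,r)^{a(\pi_f)\dim\pi_f^K}\ ,
\]
the product being over the irreducible admissible representations of $\bG(\A_f)$.
\end{thmD}

\begin{rem} The numbers $a(\pi_f)$ enter only through Matsushima's formula, in the form
\begin{equation}\label{Matsushima}
H^{\ast}=n\sum_{\pi_f}a(\pi_f)\,\pi_f
\end{equation}
of \cite{KottwitzLambda}, \S\S3--4. This identity of virtual $\bG(\A_f)$-representations concerns the complex manifolds alone; see also Remark \ref{Packet}.
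\end{rem}

Theorem D is essentially contained in the book of Harris and Taylor, \cite{HarrisTaylor}. The proof in \cite{Scholze} determines the inertia cohomology of the nearby cycles and inserts it into Kottwitz' point count, \cite{KottwitzPoints}, which rests on Honda-Tate theory. It then transfers twisted orbital integrals by the base change of Arthur and Clozel, \cite{ArthurClozel}, and stabilizes as in \cite{KottwitzLambda}. The generalizations in \cite{ScholzeLLC}, \cite{ScholzeShin}, \cite{Shen} and \cite{ChiHaines} also follow the Langlands-Kottwitz method. Igusa stacks, \cite{DHKZ}, give local-global compatibility results in much greater generality, by means of the theory of Fargues and Scholze. None of these tools is needed here, and from \cite{KottwitzPoints} we take only the moduli space. The other results of \cite{Scholze}, including the case of the Haines-Kottwitz conjecture proved there, are statements about nearby cycles and twisted orbital integrals. We neither use nor reprove them.

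Several of our steps have precedents. The duality behind Theorem A is a known consequence of absolute purity, cf.\ \cite{FlachMorin}, \S10. The use of Casselman's theorem in Theorem B, and the reduction to square-integrable representations, are modelled on \cite{Scholze}, \S6. Euler-Poincar\'e functions are used to count points in \cite{Laumon}. Theorem C is a variant of the second basic identity of \cite{HarrisTaylor}. Fixed points of Hecke correspondences on the generic fibre, with regular support at an auxiliary place, are studied in \cite{Fargues}, cf.\ also \cite{Harris}, and they are sorted by characteristic polynomial in \cite{MihatschZhang}. Lifting an endomorphism goes back to Deuring, and to Zink, \cite{Zink}, for PEL structures. What we have not seen elsewhere is the use of Galois conjugation of CM types in place of the classification of isogeny classes and the stabilization.

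Section 2 proves Theorem A. Section 3 recalls the integral models, and Section 4 conjugates and reduces isogeny classes. Section 5 contains the local harmonic analysis, including Theorem B. Theorems C and D are proved in Sections 6 and 7.

\begin{rem} Cohomology has coefficients in $\Ql\cong\CC$, with $\ell\neq p$, and $H^{\ast}(-)$ is the alternating sum. We write $v$ for the $p$-adic valuation, $q$ for $p^j$, $e_K$ for the idempotent of $K$, and $\times$ for normalized parabolic induction. The trivial and Steinberg representations of $\GL_d$ are $1_d$ and $\St_d$, and $\chi\St_d=\St_d\otimes\chi\circ\det$. Haar measures give volume $1$ to $\GL_d(\Z_p)$ and to the maximal compact subgroups of $p$-adic and finite adelic tori.
\end{rem}

\section{A duality identity}

We use absolute purity, \cite{Fujiwara}: if $i$ is a closed immersion of codimension $c$ between regular noetherian $\Z[1/\ell]$-schemes, then $i^!\Ql\cong\Ql(-c)[-2c]$.

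\begin{proof}[Proof of Theorem A] Let $f:X'\to\operatorname{Spec}\Z_p^{\mathrm{ur}}$ be the base change of $X$. Purity for an embedding into projective space gives $f^!\Ql\cong\Ql(n-1)[2n-2]$. Exactly one such isomorphism extends the trace isomorphism on the smooth generic fibre, so this one commutes with $\Sigma$ and $\Phi$. Let $i$ be the inclusion of the special fibre. Purity for the closed point of $\operatorname{Spec}\Z_p^{\mathrm{ur}}$ now gives $i^!\Ql\cong f_s^!\Ql(-n)[-2n]$, whence
\[
H^a_{X_{\Fbar}}(X')\cong H^{2n-a}(X_{\Fbar})^{\vee}(-n)\ .
\]
By the localization sequence and proper base change, $\Phi^j$ has trace $N_j-q^nN_{-j}$ on $H^{\ast}(X_{\Q_p^{\mathrm{ur}}})^{\Sigma}$. By the Hochschild-Serre spectral sequence, it remains to see that
\[
\tr(\Phi^j|H^{\ast}(I,V))=(1-q)\trss(\Phi^j|V)
\]
for every $V$. Both sides are additive, so we may assume that $I$ has finite image. Then the cohomology of $I$ is $V^I$ in degree $0$ and $V^I(-1)$ in degree $1$.
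\end{proof}

\section{The integral models}

Put $B=D^{\mathrm{op}}$ and $V=D$. There are a positive involution of $B$ and a compatible alternating form on $V$ for which $\bG$ is the group of $B$-linear similitudes, and which together with $h$ form a PEL datum, \cite{KottwitzLambda}. Fix an order $\cO_B$ that is maximal at $p$ and stable under the involution, and a self-dual $\cO_B$-lattice in $V_{\Q_p}$.

For small $K^p$, let $\cM/\Z_p$ be the smooth projective moduli scheme of \cite{KottwitzPoints}, \S5. It classifies abelian schemes $A$ of dimension $n^2$ up to prime-to-$p$ isogeny, with an $\cO_B$-action satisfying the determinant condition, a compatible prime-to-$p$ polarization $\lambda$ up to $\Z_{(p)}^{\times}$, and a level-$K^p$-structure. These objects have no nontrivial automorphisms. In characteristic zero the problem is defined over $k$. There the determinant condition says that the part of $\Lie A$ on which $k$ acts through the structure map has rank $n$. As $\ker^1(\Q,\bG)=1$, the generic fibre of $\cM$ is the Shimura variety with hyperspecial level at $p$, \cite{KottwitzPoints}, \S\S7--8.

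Let $\varepsilon\in\cO_{B,\fp}\cong M_n(\Z_p)$ be an idempotent of rank one. The $p$-divisible group $\cG_A=\varepsilon A[\fp^{\infty}]$ has dimension $1$ and height $n$. It determines $A[p^{\infty}]$ with all its structure, because $A[\fp^{\infty}]=\cG_A^n$ and $\lambda$ identifies $A[\overline{\fp}^{\infty}]$ with the dual of this group. By the Serre-Tate theorem, deforming a point of $\cM(\Fbar)$ amounts to deforming $\cG_A$. The isomorphism $\bG(\Q_p)=\GL_n(\Q_p)\times\Q_p^{\times}$ is given by the action on $\varepsilon V_{\fp}$ and the multiplier. In these coordinates the cocharacter attached to $h$ is $z\mapsto(\mathrm{diag}(z,1,\ldots,1),z)$, and $r(g,x)={}^tg^{-1}x^{-1}$.

Conjugating $K_p$ changes neither side of Theorem D. So we assume $K_p\subset\GL_n(\Z_p)$, and choose $m\geq 1$ such that $K_p$ contains the principal congruence subgroup $\Gamma(p^m)$. The scheme $\cM_m$ of Drinfeld level-$p^m$-structures on $\cG_A$ is regular, and is finite and flat over $\cM$. Its generic fibre is the Shimura variety of level $\Gamma(p^m)\times\Z_p^{\times}\times K^p$. For this, see \cite{Drinfeld}, \S4, and \cite{HarrisTaylor}, III.4. Over an algebraically closed field $L$, such a level structure is just a surjection $(\Z/p^m)^n\to\cG_A[p^m](L)$.

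We set $\cX=\cX_{K^p}=\cM_m/K_p$. Its geometric points are the $K_p$-orbits of those of $\cM_m$, and the cohomology of its geometric fibres is obtained by taking $K_p$-invariants. The Hecke correspondences away from $p$ are finite \'etale over $\cX$, being pulled back from $\cM$.

\section{Conjugation and reduction of isogeny classes}

Let $W=W(\Fbar)$, let $C$ be an algebraic closure of $W[1/p]$, and fix a $k$-isomorphism $C\cong\CC$. Let $L$ be $C$ or $\Fbar$. An \emph{object} over $L$ is an abelian variety up to isogeny, with a $B$-action and a $\Q_{>0}$-class of polarizations, that underlies a point of $\cM(L)$. Write $I_A$ for the automorphism group of an object $A$, and define $c:I_A\to\Q_{>0}$ by $\gamma^{\ast}\lambda=c(\gamma)\lambda$.

Let $Y^p(A)$ be the $\bG(\A_f^p)$-torsor of $B$-linear similitudes $\eta$ from $V\otimes\A_f^p$ to the rational Tate module of $A$ away from $p$. Let $Y_p(A)$ be the set of isomorphism classes of triples $(\lambda,\rho,\alpha)$, where
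\begin{enumerate}
\item $\lambda$ is a polarization in the given class, up to $\Z_{(p)}^{\times}$;
\item $\rho:\cG_A\to\cG$ is a quasi-isogeny of $p$-divisible groups;
\item $\alpha$ is a $K_p$-orbit of surjections $\Z_p^n\to\varprojlim\cG[p^i](L)$.
\end{enumerate}
A pair $(\lambda,\rho)$ singles out a member of the isogeny class up to prime-to-$p$ isogeny: its $\fp$-divisible group is $\cG^n$, and its $\overline{\fp}$-divisible group is the one that makes $\lambda$ principal at $p$. Therefore
\begin{equation}\label{Points}
\cX(L)=\coprod_A I_A\backslash\big(Y^p(A)/K^p\times Y_p(A)\big)\ ,
\end{equation}
and $I_A$ acts freely. We call $(A,\gamma)$, with $\gamma\in I_A$, a \emph{regular pair} if $k[\gamma]$ has dimension at least $n$ over $k$.

\begin{lem}\label{Field} For a regular pair, $E=k[\gamma]$ is a CM field of degree $n$ over $k$, and it is its own centralizer in $\End_B(A)_{\Q}$. Hence $\mathrm{Aut}(A,\gamma)=T(\Q)$, where $T$ is the $\Q$-torus of those $t\in E^{\times}$ with $t\overline{t}\in\mathbb{G}_m$.
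\end{lem}

\begin{proof} Let $A'\neq 0$ be a $B$-stable abelian subvariety of dimension $g$. For a finite place $\fq\nmid p$ of $k$, the Tate module $V_{\fq}A'$ has dimension $g$ over $k_{\fq}$. So $g$ is divisible by $n\cdot\mathrm{ind}(B_{\fq})$, the dimension of the simple $B_{\fq}$-module. As $B$ is a division algebra that splits above $p$, these indices have least common multiple $n$. Thus $g=n^2$, so $\End_B(A)_{\Q}$ is a division algebra and $E$ is a field. The Rosati involution sends $\gamma$ to $c(\gamma)\gamma^{-1}$. It therefore preserves $E$, and by positivity $E$ is a CM field with this involution as complex conjugation. Finally, if $B$ splits at $\fq\nmid p$, then $\End_B(A)_{\Q}\otimes_k k_{\fq}$ embeds into $\End_B(V_{\fq}A)\cong M_n(k_{\fq})$. There an \'etale subalgebra of dimension at least $n$ has dimension $n$ and is its own centralizer.
\end{proof}

Let $P\in k[X]$ be the minimal polynomial of $\gamma$. It determines $E$, $T$ and $c(\gamma)=\gamma\overline{\gamma}$. It also determines the conjugacy class of $\gamma_p=(\gamma_{\fp},c(\gamma))\in\bG(\Q_p)$, where $\gamma_{\fp}$ has characteristic polynomial $P$. Write $E\otimes_k k_{\fp}=\prod_w E_w$. Endomorphisms of $A$ have rational characteristic polynomials, so the rational Tate module of $\cG_A$ (if $L=C$) is free of rank one over $\prod E_w$, and its isocrystal (if $L=\Fbar$) is free of rank one over $\prod E_w\otimes_{\Z_p}W$.

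If $L=C$, the part of $\Lie A$ on which $k$ acts through $k\subset C$ is a simple $B\otimes_kC$-module. So $E$ acts on it through a $k$-embedding $\tau:E\to C$, and we say that the pair has \emph{type} $(P,\tau)$. If $L=\Fbar$, then $\cG_A$ is isogenous to a product of isoclinic groups $\cG_w$ of heights $d_w=[E_w:\Q_p]$. One of them has dimension one and the others are \'etale. If $\cG_w$ is the former, we say that the pair has \emph{type} $(P,w)$.

Given $f^p\in C_c^{\infty}(\bG(\A_f^p))$, define the \emph{weight} of a regular pair by
\[
\omega(A,\gamma)=\vol(T(\Q)\backslash T(\A_f))\int_{T(\A_f^p)\backslash Y^p(A)}f^p(\eta^{-1}\gamma^{-1}\eta)\,d\eta\ .
\]
The volume makes sense because $T(\Q)$ is discrete and cocompact in $T(\A_f)$.

\begin{prop}\label{Bijections} Let $P\in k[X]$ be monic and irreducible of degree $n$. Let $\tau,\tau'$ be $k$-embeddings of $E=k[X]/(P)$ into $C$, and let $w|\fp$ be the place induced by $\tau$. There are weight-preserving bijections between the isomorphism classes of regular pairs
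\begin{enumerate}
\item[(i)] of type $(P,\tau)$ and of type $(P,\tau')$;
\item[(ii)] of type $(P,\tau)$ and of type $(P,w)$.
\end{enumerate}
\end{prop}

\begin{proof} For (i), conjugate by an element of $\mathrm{Aut}(C/k)$ that carries $\tau$ to $\tau'$. For (ii), use reduction, which is defined since $\cM$ is proper, and which turns type $(P,\tau)$ into type $(P,w)$. Both operations identify the Tate modules away from $p$, with their endomorphisms and, up to a scalar, their pairings. So they preserve weights. It remains to see that reduction is bijective.

Let $(A,\gamma)$ and $(A',\gamma')$ have type $(P,\tau)$. The groups $H_1(A,\Q)$ and $H_1(A',\Q)$ are modules of $E$-dimension $n$ over the central simple $E$-algebra $B\otimes_kE$, so they are isomorphic. Each $E$-eigenspace in $H_1(A,\CC)$ is a simple $B\otimes\CC$-module, so the Hodge filtration is a sum of eigenspaces. Those that survive in $\Lie A$ belong to $\tau$ and to the complex conjugates of the other $k$-embeddings. The same holds for $A'$. Hence there is a $B\otimes_kE$-linear quasi-isogeny $\psi:A\to A'$. If $\varphi$ is an isomorphism between the reduced pairs, then $\overline{\psi}{}^{-1}\varphi\in E$ by Lemma \ref{Field}. So $\varphi$ lifts, and the lift respects the polarization classes because reduction is faithful. This proves injectivity.

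Now let $(A_0,\gamma)$ have type $(P,w)$. Over the ring of integers $\cO$ of $\tau(E_w)W[1/p]$, let $\cG$ be the product of a Lubin-Tate group for $E_w$ and the constant groups $E_{w'}/\cO_{E_{w'}}$ for $w'\neq w$. An isocrystal over $\Fbar$ that is free of rank one over $E_{w'}\otimes W$ is determined by its slope. So there is an $E$-linear quasi-isogeny $\cG_{A_0}\to\cG\otimes\Fbar$, and after changing $A_0$ within its isogeny class we may take it to be an isomorphism. By the Serre-Tate theorem, $A_0$ lifts to a point $A\in\cM(\cO)$ with $\cG_A=\cG$. The quasi-isogeny $\gamma$ lifts to $A[\fp^{\infty}]$ by construction. It also lifts to $A[\overline{\fp}^{\infty}]$, where it is $c(\gamma)$ times the inverse of the dual map. By Serre-Tate again and Grothendieck's existence theorem, it lifts to $A$. The resulting pair has type $(P,\tau)$.
\end{proof}

Thus the sum of the weights of all regular pairs of type $(P,\tau)$, or of type $(P,w)$, depends only on $P$. We denote it by $\omega(P)$.

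\section{Test functions for $\GL_n$}

Write $G_d=\GL_d(\Q_p)$ and $U_d=\GL_d(\Z_p)$. Let $R_d$ be the complexified Grothendieck group of representations of $G_d$ of finite length, and let $R=\bigoplus_{d\geq 0}R_d$, with product $\times$. We recall three facts from \cite{Zelevinsky}, \S\S1, 7 and 9. The ring $R$ is the polynomial ring on the essentially square-integrable representations, which correspond to segments of supercuspidal representations. The sum $\Delta:R\to R\otimes R$ of the normalized Jacquet functors for the Levi subgroups $G_d\times G_{a-d}\subset G_a$, $0\leq d\leq a$, is a ring homomorphism. On a generator, $\Delta$ is the sum over all ways of cutting the segment into an upper and a lower part; in particular
\begin{equation}\label{JacquetSt}
\Delta(\chi\St_a)=\sum_{d=0}^a\chi|\cdot|^{(a-d)/2}\St_d\otimes\chi|\cdot|^{-d/2}\St_{a-d}\ .
\end{equation}

\begin{lem}\label{EP} For $d,j\geq 1$ there is a $\phi_d\in C_c^{\infty}(G_d)$ with the following properties.
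\begin{enumerate}
\item[(i)] It is invariant under $U_d$-conjugation, and is supported on elements all of whose eigenvalues have valuation $j/d$.
\item[(ii)] Let $\gamma$ be regular semisimple. If $\Q_p[\gamma]$ is a field and $v(\det\gamma)=j$, then $O_{\gamma}(\phi_d)$ is the residue degree of this field. Otherwise $O_{\gamma}(\phi_d)=0$.
\item[(iii)] Its trace on $\chi\St_d$, for unramified $\chi$, is $(-1)^{d-1}\chi(p)^j$. Its trace vanishes on all other essentially square-integrable representations, and on all properly induced ones.
\end{enumerate}
\end{lem}

\begin{proof} Let $f$ be the Euler-Poincar\'e function on $\mathrm{PGL}_d(\Q_p)$, \cite{KottwitzTamagawa}, \S2, Theorems 2 and $2'$. For regular elliptic $\gamma$ one has $\int_{\mathrm{PGL}_d(\Q_p)}f(x^{-1}\gamma x)\,dx=1$, and the other regular orbital integrals vanish. The trace of $f$ is $(-1)^{d-1}$ on $\St_d$, and zero on the other square-integrable representations.

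Let $\phi_d(g)=d\cdot f(g)$ if $v(\det g)=j$, and $\phi_d(g)=0$ otherwise. Then (ii) holds, because for elliptic $\gamma$ the volume of $\Q_p[\gamma]^{\times}/\Q_p^{\times}$ is the ramification index. Properly induced characters vanish on regular elliptic elements, so they vanish on $\phi_d$. So do representations with ramified central character. An unramified twist by $\chi$ multiplies the trace by $\chi(p)^j$, and if $\delta$ has trivial central character, then
\[
\tr(\phi_d|\delta)=\sum_{\zeta^d=1}\zeta^{-j}\tr(f|\delta\otimes\zeta^{v\circ\det})\ .
\]
This gives (iii). To obtain (i), average under $U_d$ and restrict to the open and closed invariant set described there. This changes no regular orbital integral, and hence no trace.
\end{proof}

\begin{proof}[Proof of Theorem B] Let $M=G_d\times G_{n-d}$, with $1\leq d\leq n$. Let $\Omega\subset M$ consist of the $(g_1,g_2)$ such that all eigenvalues of $g_1$ have valuation $j/d$ and all eigenvalues of $g_2$ are units. An element of $G_n$ that conjugates one point of $\Omega$ to another lies in $M$. So we may define
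\[
F^{(d)}(xgx^{-1})=(\phi_d\otimes h_d)(g)\qquad(x\in U_n,\ g\in\Omega)\ ,
\]
and $F^{(d)}=0$ elsewhere. This function has compact support. It is locally constant, because the decomposition of $\Q_p^n$ by valuations of eigenvalues depends continuously on the matrix. For regular $\gamma\in\Omega$, the function $x\mapsto F^{(d)}(x^{-1}\gamma x)$ is supported on $MU_n$, so that
\[
O_{\gamma}(F^{(d)})=O_{\gamma}^M(\phi_d\otimes h_d)\ .
\]
By Lemma \ref{EP}, the function $F_j=\sum_dF^{(d)}$ satisfies (i).

An element of $\Omega$ contracts the upper triangular unipotent radical attached to $M$, with modulus $q^{-(n-d)}$, and its eigenvalues on $\Lie M$ are units. Thus on $\Omega$ the Weyl discriminant of $G_n$ has $q^{n-d}$ times the absolute value of that of $M$. Moreover, Casselman's theorem, \cite{CasselmanJacquet}, says that at the regular points of such a set the character of $\pi\in R_n$ equals that of its unnormalized Jacquet module. If $\Delta_d\pi$ is the component of $\Delta\pi$ in $R_d\otimes R_{n-d}$, the Weyl integration formula gives
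\[
\tr(F^{(d)}|\pi)=q^{(n-d)/2}\tr(\phi_d\otimes h_d|\Delta_d\pi)\ .
\]
Next, let $\sigma$ be a representation of $G_{n-d}$. By the Iwasawa decomposition, $(1_d\times\sigma)^{K_p}$ is the space of $U_{n-d}$-equivariant maps $S_d\to\sigma$, which has dimension $\tr(h_d|\sigma)$. Define a linear map $\theta:R\to R$ by $\theta(1)=0$ and $\theta(\sigma)=q^{-d/2}\tr(\phi_d|\sigma)1_d$ for $\sigma\in R_d$, $d\geq 1$. Let $\partial:R\to R$ be $(\theta\otimes\mathrm{id})\circ\Delta$ followed by multiplication. We have shown that
\begin{equation}\label{Derivation}
\tr(F_j|\pi)=q^{n/2}\dim(\partial\pi)^{K_p}\ .
\end{equation}

Since $\Delta$ is a ring homomorphism, and $\theta$ kills $1$ and all products of two elements of positive degree, $\partial$ is a derivation. By Lemma \ref{EP} it kills every generator except the $\chi\St_a$ with $\chi$ unramified. For these, \eqref{JacquetSt} gives
\[
\partial(\chi\St_a)=q^{-a/2}\chi(p)^j\sum_{d=1}^a(-1)^{d-1}\,1_d\times\chi|\cdot|^{-d/2}\St_{a-d}\ .
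\]
The restriction of a product to the maximal compact subgroup depends only on the corresponding restrictions of the factors, so it does not see unramified twists. On $U_a$, the usual alternating sum for the Steinberg representation reads
\[
\St_a=\sum_{a_1+\ldots+a_t=a}(-1)^{a-t}\,1_{a_1}\times\cdots\times 1_{a_t}=\sum_{d=1}^a(-1)^{d-1}\,1_d\times\St_{a-d}\ ,
\]
where we have collected the terms with $a_1=d$. Hence $\partial(\chi\St_a)$ and $q^{-a/2}\chi(p)^j\cdot\chi\St_a$ agree on $U_a$. Now (ii) follows from \eqref{Derivation} and the Leibniz rule.
\end{proof}

The right-hand side of Theorem B (ii) defines a linear form $t_j$ on $R_n$ for every $j\in\Z$. For irreducible $\pi$, let $s_j(\pi)$ be the sum of $\chi(p)^j$ over the unramified characters $\chi$ in the supercuspidal support of $\pi$, counted with multiplicity.

\begin{cor}\label{Gamma} Let $\pi$ be irreducible. Then $j\mapsto t_j(\pi)$ is a finite linear combination of functions $j\mapsto z^j$ with $z\in\CC^{\times}$, and it vanishes unless $\pi^{\Gamma(p^m)}\neq 0$. Moreover,
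\[
t_j(\pi)-q^nt_{-j}(\pi^{\vee})=(1-q)\,q^{(n-1)/2}s_j(\pi)\dim\pi^{K_p}\ .
\]
\end{cor}

\begin{proof} The representation $\pi$ is a linear combination of products $\delta_1\times\cdots\times\delta_t$ with the same supercuspidal support. Whether an irreducible representation has $\Gamma(p^m)$-fixed vectors depends only on this support, \cite{Bernstein}, 3.9. This gives the first two claims, and reduces the identity to products. There it follows from
\[
\chi(p)^j\big(q^{(n-a)/2}-q^{(n+a)/2}\big)=(1-q)\,q^{(n-1)/2}\sum_{i=0}^{a-1}\chi(p)^jq^{i-(a-1)/2}\ ,
\]
since the last sum is $s_j(\chi\St_a)$.
\end{proof}

The next lemma allows us to ignore all pairs that are not regular. It is standard; for the use of Lyndon words, cf.\ \cite{Leclerc}. Let $u$ be a prime and $\Iw\subset\GL_n(\Q_u)$ the standard Iwahori subgroup. Call $\Iw\,t\,\Iw$ a \emph{regular double coset} if $t=\mathrm{diag}(u^{a_1},\ldots,u^{a_n})$ with $a_1>\ldots>a_n$. Any $g$ in it satisfies $g^N\in\Iw\,t^N\Iw$ for all $N\geq 1$. So the eigenvalues of $g$ have valuations $a_1,\ldots,a_n$, and in particular they are distinct.

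\begin{lem}\label{Density} A finite linear combination of characters of finite-dimensional modules over the Iwahori-Hecke algebra is zero if it vanishes on the characteristic functions of all regular double cosets.
\end{lem}

\begin{proof} The simple modules are the $\pi^{\Iw}$, where $\pi$ is irreducible and its supercuspidal support consists of unramified characters. The space $\pi^{\Iw}$ maps isomorphically to the Jacquet module for the Borel subgroup, and $\Iw\,t\,\Iw$ acts there as $t$, up to a nonzero factor independent of $\pi$, \cite{CasselmanUnramified}, \S2. The elements $t$ form a semigroup that generates $(u^{\Z})^n$. By linear independence of characters, our combination is thus a virtual representation whose Jacquet module vanishes.

The span of these $\pi$, for all $n$, is the polynomial ring on the $\chi\St_a$ with $\chi$ unramified. By iterating $\Delta$, the normalized Jacquet functor for the Borel subgroup is a homomorphism from this ring to the shuffle algebra whose letters are the unramified characters. Order the letters totally, so that $\chi|\cdot|<\chi$ for all $\chi$. By \eqref{JacquetSt}, the generators are sent to distinct strictly increasing words. These are Lyndon words, and Lyndon words are algebraically independent in the shuffle algebra, \cite{Radford}. So the homomorphism is injective.
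\end{proof}

\section{Comparison of two Lefschetz formulas}

We use the following case of \cite{Varshavsky}, Theorem 2.3.2. Let $c_1,c_2:Z'\to Z$ be morphisms of proper $\mathbb{F}_p$-schemes with $c_2$ \'etale, and let $\Fr$ be the Frobenius morphism. For every $j\geq 1$, the trace of the correspondence $(\Fr^j\circ c_1,c_2)$ on $H^{\ast}(Z_{\Fbar})$ is the number of its fixed points.

\begin{proof}[Proof of Theorem C] Choose a prime $u\neq p$ that splits in $k$, above which $D$ splits, and such that the given level has $\GL_n(\Z_u)\times\Z_u^{\times}\subset\bG(\Q_u)$ as a direct factor. Replace the factor $e_{\GL_n(\Z_u)}$ of $e_{K^p}$ by a variable element of the Iwahori-Hecke algebra. Both sides of the theorem then become finite linear combinations of characters of this algebra, as one sees by passing to the generalized eigenspaces of $\Phi^j$ and of $f_j$. By Lemma \ref{Density} and linearity, it suffices to prove
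\begin{equation}\label{Comparison}
n\tr(\Phi^j\times f^p|H_s^{\ast})=\tr(f_j\times f^p|H^{\ast})
\end{equation}
when $f^p$ is the characteristic function of a set $K^pgK^p$ whose image in $\GL_n(\Q_u)$ lies in a regular double coset. Here $K^p$ now denotes a small subgroup, to which we give volume $1$.

\emph{Counting fixed points.} Consider a correspondence on $\cX_L$ which, in terms of \eqref{Points}, sends $(\eta,y)$ to the finite set $\eta K^pgK^p/K^p\times Z(y)$. Below, $Z(y)\subset Y_p(A)$ will be given by a Hecke operator at $p$ or by Frobenius. As $I_A$ acts freely, the fixed points in the isogeny class $A$ are the $I_A$-orbits of triples $(\eta,y,\gamma)$, with $\gamma\in I_A$, such that $\gamma^{-1}(\eta,y)$ lies in this set. The condition at $u$ gives $\gamma$ at least $n$ distinct eigenvalues, so $(A,\gamma)$ is a regular pair.

For fixed $(A,\gamma)$ we have to count $T(\Q)$-orbits, by Lemma \ref{Field}. The action of $T(\Q)$ extends to $T(\A_f)$, where $T(\Q_p)$ acts on $\lambda$ through the valuation of the multiplier, and on $(\rho,\alpha)$ through its action on $\cG_A$. In both cases this commutes with $Z$. A $T(\A_f)$-orbit with stabilizer $S$ consists of $\vol(T(\Q)\backslash T(\A_f))/\vol(S)$ orbits of $T(\Q)$. So the number of fixed points is
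\begin{equation}\label{Count}
\sum_{(A,\gamma)}\omega(A,\gamma)\,\nu(A,\gamma)\ ,\qquad\nu(A,\gamma)=\sum_{\substack{y\in T(\Q_p)\backslash Y_p(A)\\ \gamma^{-1}y\in Z(y)}}\vol(\mathrm{Stab}\,y)^{-1}\ ,
\end{equation}
where the first sum is over the isomorphism classes of regular pairs over $L$.

\emph{Characteristic zero.} Let $L=C$, and let $f_p\in C_c^{\infty}(\bG(\Q_p))$ be invariant under the factor $\Z_p^{\times}$. For this step we shrink $K_p$ until $f_p$ is biinvariant under it; this does not affect the weights. By linearity, assume that $f_p$ is the normalized characteristic function of a double coset, and let $Z$ be the associated Hecke operator. The set $Y_p(A)$ is isomorphic to $\bG(\Q_p)/(K_p\times\Z_p^{\times})$, with $\gamma$ acting as $\gamma_p$. Hence $\nu(A,\gamma)=O_{\gamma_p^{-1}}(f_p)$.

Near a fixed point of type $(P,\tau)$, the correspondence is the action of $\gamma^{\pm 1}$ on the complex ball. Its eigenvalues on the tangent space are $(\tau'(\gamma)/\tau(\gamma))^{\pm 1}$, where $\tau'$ runs through the other $k$-embeddings, and none of them is $1$. So every fixed point has index $1$. There are $n$ choices of $\tau$, and thus the topological Lefschetz formula and Proposition \ref{Bijections} (i) give
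\begin{equation}\label{CharZero}
\tr(f_p\times f^p|H^{\ast})=n\sum_P\omega(P)\,O_{\gamma_p^{-1}}(f_p)\ .
\end{equation}
Taking a double coset that contains $\gamma_p^{-1}$, we also see that each $\omega(P)$ is a finite sum.

\emph{Characteristic $p$.} Let $L=\Fbar$. The relative Frobenius $F:A\to A^{(p)}$ respects the level structures and satisfies $F^{\ast}\lambda^{(p)}=p\lambda$. So $\Fr$ acts on \eqref{Points} by fixing $\eta$ and sending $(\lambda,\rho,\alpha)$ to $(p\lambda,F\rho,F\alpha)$. We take $Z(y)=\{\Fr^jy\}$.

Let $(A,\gamma)$ have type $(P,w)$, and put $d=d_w$. Split $\rho$ into its connected and \'etale parts. The first is classified by its height, since the finite subgroups of a one-dimensional formal group over $\Fbar$ are the kernels of the powers of $F$. The second is classified by a lattice in $\prod_{w'\neq w}E_{w'}\cong\Q_p^{n-d}$. Therefore
\[
Y_p(A)\cong\Z\times\Z\times(G_{n-d}\times^{U_{n-d}}S_d)\ ,\qquad T(\Q_p)=\Q_p^{\times}\times E_w^{\times}\times\prod_{w'\neq w}E_{w'}^{\times}\ ,
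\]
where the first factors record $\lambda$ and the multiplier. The torus acts factor by factor, and $t^{-1}$ translates $\Z\times\Z$ by $(v(t\overline{t}),v(N_{E_w/\Q_p}t_w))$. Frobenius translates $\Z\times\Z$ by $(1,1)$ and is trivial on the third factor. The torus has $\deg w$ orbits on $\Z\times\Z$, and the stabilizers in $\Q_p^{\times}\times E_w^{\times}$ have volume $1$. We conclude that
\[
\nu(A,\gamma)=\begin{cases}(\deg w)\,O_{\gamma_{\fp}^w}(h_d)&\text{if }v(c(\gamma))=v(N_{E_w/\Q_p}\gamma_w)=j\ ,\\ 0&\text{otherwise}\ .\end{cases}
\]
By Theorem B (i), the sum of these numbers over $w$ is $O_{\gamma_p^{-1}}(f_j)$. Hence \eqref{Count} and Proposition \ref{Bijections} give
\[
\tr(\Phi^j\times f^p|H_s^{\ast})=\sum_P\omega(P)\,O_{\gamma_p^{-1}}(f_j)\ .
\]
Together with \eqref{CharZero} for $f_p=f_j$, this is \eqref{Comparison}.
\end{proof}

\begin{rem}\label{Packet} No stabilization is needed for \eqref{Matsushima} either. If $f_{\infty}$ is averaged over the discrete series packet, then $nf_{\infty}$ is an Euler-Poincar\'e function, and \eqref{Matsushima} is Matsushima's formula as it stands. Averaging does not change $a(\pi_f)$, for the following reason. For $n\leq 2$ the packet has one member. For $n>2$, the regular pairs over $\CC$ are the regular conjugacy classes of $\bG(\Q)$ that are elliptic at infinity, and $\tau$ records the $\bG(\mathbb{R})$-class within the stable class. For $f^p$ as above, Proposition \ref{Bijections} (i) thus shows that Selberg's trace formula for $f_{\infty}\times f_p\times f^p$ on the compact quotient involves only the stable orbital integrals of $f_{\infty}$. These are the same for all members of the packet, and Lemma \ref{Density} removes the condition on $f^p$.
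\end{rem}

\section{Calculation of the semisimple local factor}

\begin{proof}[Proof of Theorem D] For an irreducible representation $\pi$ of $\GL_n(\Q_p)$ and an unramified character $\chi$ of $\Q_p^{\times}$, put
\[
b(\pi,\chi)=\sum_{\pi_f:\ \pi_p=\pi^{\vee}\otimes\chi^{-1}}a(\pi_f)\dim(\pi_f^p)^{K^p}\ .
\]
By \eqref{Matsushima} and Poincar\'e duality, $a(\pi_f^{\vee})=a(\pi_f)$. Hence $b(\pi^{\vee},\chi^{-1})=b(\pi,\chi)$.

Let $N_j=\tr(\Phi^j\times e_{K^p}|H_s^{\ast})$. For $j\geq 1$, Theorems B and C and \eqref{Matsushima} give
\[
N_j=\sum_{\pi,\chi}b(\pi,\chi)\,\chi(p)^j\,t_j(\pi)\ .
\]
By Corollary \ref{Gamma} and the admissibility of $H^{\ast}$, the sum runs over a finite set that does not depend on $j$. Both sides are then finite linear combinations of functions $j\mapsto z^j$, so the identity holds for all $j\in\Z$. The symmetry of $b$ now yields
\[
N_{-j}=\sum_{\pi,\chi}b(\pi,\chi)\,\chi(p)^j\,t_{-j}(\pi^{\vee})\ .
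\]
Choose a small open normal subgroup $K_1^p\subset K^p$. Apply Theorem A to $\cM_m$ at level $K_1^p$, with $\Sigma=K_p/\Gamma(p^m)\times K^p/K_1^p$. Using Corollary \ref{Gamma} and dividing by $1-q$, we find for $j\geq 1$ that
\[
\trss(\Phi^j|H^{\ast}(\Sh_K\otimes_k\overline{k}_{\fp}))=q^{(n-1)/2}\sum_{\pi,\chi}b(\pi,\chi)\dim\pi^{K_p}\,\chi(p)^js_j(\pi)\ .
\]

Let $\sigma_{\pi}$ denote the semisimple Langlands parameter. It is the sum of the irreducible parameters of the supercuspidal support, and an irreducible representation of the Weil group has inertia invariants only if it is an unramified character. So $\trss(\Phi^j|\sigma_{\pi})=s_j(\pi)$. For $\pi_p=\pi^{\vee}\otimes\chi^{-1}$ we have $r\circ\sigma_{\pi_p}=\sigma_{\pi}\otimes\chi$. Thus
\[
\trss(\Phi^j|H^{\ast}(\Sh_K\otimes_k\overline{k}_{\fp}))=\sum_{\pi_f}a(\pi_f)\dim\pi_f^K\;p^{j(n-1)/2}\trss(\Phi^j|r\circ\sigma_{\pi_p})\ .
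\]
Multiply by $p^{-js}/j$ and sum over $j\geq 1$. By the definition of the semisimple local factors, the two sides become the logarithms of the two sides of Theorem D.
\end{proof}

\end{document}
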